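\documentclass[english]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\setenumerate{label=(\alph*)}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\tb}{\mathbf{t}}
\newcommand{\stors}{\mathsf{stors}\,}
\newcommand{\Gen}{\operatorname{Gen}}
\newcommand{\Pres}{\operatorname{Pres}}
\newcommand{\SubGen}{\overline{\operatorname{Gen}}}

\title{A short proof of the characterization of tilting objects in extended hearts}
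\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of a theorem of Argud\'in-Monroy, Mendoza and Parra on intervals of $t$-structures $[\tb_1,\tb_3]$ with $\Sigma^{-2}\tb_1\leq\tb_3$. It says that the extended tilting objects of the heart $\Hc_{[\tb_1,\tb_3]}$ are the projective generators of $\Hc_{[\tb_1,\Sigma\tb_3]}$ if this class is cogenerating, that there are none otherwise, and that their existence forces $\tb_3=\Sigma^{-2}\tb_1$. The proof places the class generated by a non-zero extended tilting object between two bounds, which are valid for every interval and coincide under the hypothesis. The original statement fails for the zero object in one degenerate situation, which we determine. We also recover the companion theorem on restricted hearts.
\end{abstract}

\section{Introduction}

A $t$-structure on a triangulated category $\D$ singles out an abelian subcategory, its heart \cite{BBD}, and the torsion pairs of the heart give rise to new $t$-structures \cite{HRS}. Adachi, Enomoto and Tsukamoto \cite{AET} extended this picture to intervals. They regard $t$-structures as $s$-torsion pairs $\tb_i=(\T_i,\F_i)$, and they show that the members of an interval $[\tb_1,\tb_3]$ correspond to the $s$-torsion pairs of its heart $\Hc_{[\tb_1,\tb_3]}=\F_1\cap\T_3$.

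Argud\'in-Monroy, Mendoza and Parra \cite{AMP} introduced \emph{extended tilting objects} in this context, taking as a model the tilting objects of Parra, Saor\'in and Virili \cite{PSV}. (Different notions of tilting in extended hearts are studied in \cite{Z,WZ}.) Their main theorem \cite[Thm.~5.21]{AMP} concerns a heart $\C=\Hc_{[\tb_1,\tb_3]}$ with $\Sigma^{-2}\tb_1\leq\tb_3$. It states that $V$ is extended tilting in $\C$ precisely when $\Hc_{[\tb_1,\Sigma\tb_3]}$ is cogenerating in $\C$ and has $V$ as a projective generator. It adds that, in this case, $\Gen(V)=V^{\perp_1}$ and $\tb_3=\Sigma^{-2}\tb_1$. Their proof goes through a proposition in four parts, which locates $V$, then $\Gen(V)$, and finally $\tb_1$. It draws on the correspondence of \cite{AET}, on closure properties of normal intervals and on a diagram lemma for extriangulated categories.

Our purpose is to prove this theorem directly. We show that, in the heart of \emph{any} interval $[\tb_1,\tb_3]$, a non-zero extended tilting object satisfies
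\[
\F_1\cap\Sigma\T_3\;\subseteq\;\Gen(V)\;\subseteq\;\F_1\cap\Sigma^{-1}\T_1 .
\]
The hypothesis $\Sigma^{-2}\tb_1\leq\tb_3$ puts the right-hand class inside the left-hand one, so the three classes agree. The rest follows from one lemma on projective generators of torsion classes. The whole argument uses only elementary operations on triangles and their $\mathrm{Hom}$ sequences. It needs none of the three tools just listed, nor the octahedral axiom, nor the abelian structure of a heart.

The paper is arranged as follows. Section 2 contains the definitions and two standard lemmas, with their proofs. In Section 3, we first prove the lemma on projective generators (Lemma \ref{lem:proj}). It quickly yields the second characterization in \cite{AMP}, that for restricted hearts (Theorem \ref{thm:restricted}). Independently of this, we then obtain the two bounds (Proposition \ref{prop:bounds}) and the main theorem (Theorem \ref{thm:main}). The statement of the latter in \cite{AMP} requires one correction: it is false when $V=0$, $\C\neq0$ and $\Sigma\C\subseteq\C$ (see Remark \ref{rem:zero} and Example \ref{ex:zero}). We prove it in all the remaining cases.

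\section{Preliminaries}

We fix a triangulated category $\D$ with shift functor $\Sigma$. No infinite coproducts are assumed to exist. Subcategories are full, contain $0$ and are closed under isomorphisms. A distinguished triangle $X\to Y\to Z\to\Sigma X$ is usually written $X\to Y\to Z$, and $\X\star\Y$ denotes the class of the middle terms of such triangles with $X\in\X$ and $Z\in\Y$. By rotation, we have $X\in\Sigma^{-1}Z\star Y$ and $Z\in Y\star\Sigma X$.

In this section, $\C$ is a subcategory of $\D$ closed under extensions. It is an extriangulated category with negative first extension \cite{NP,AET}: its \textbf{conflations} are the triangles with all three terms in $\C$, and $\mathbb{E}^{\pm1}(X,Y)=\D(X,\Sigma^{\pm1}Y)$. This description is all that we use.

\subsection{$s$-torsion pairs and hearts of intervals}

\begin{defn}\cite[Def.~3.1]{AET}
A pair $(\T,\F)$ of subcategories of $\C$ is an \textbf{$s$-torsion pair} in $\C$ if $\C=\T\star\F$ and $\D(\T,\F)=0=\D(\T,\Sigma^{-1}\F)$. We denote by $\stors\C$ the class of these pairs.
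\end{defn}

Given such a pair, each $X\in\C$ has a \textbf{torsion triangle} $X'\to X\to X''$, with $X'\in\T$ and $X''\in\F$. Its $\mathrm{Hom}$ sequences give isomorphisms
\begin{equation}\label{eq:adj}
\D(T,X')\cong\D(T,X)\quad\text{and}\quad\D(X'',F)\cong\D(X,F)
\qquad(T\in\T,\ F\in\F).
\end{equation}

\begin{lem}\label{lem:tors}
For $(\T,\F)\in\stors\C$, the following statements hold.
\begin{enumerate}
\item $\T=\{X\in\C:\D(X,\F)=0\}$ and $\F=\{X\in\C:\D(\T,X)=0\}$. In particular, $\T$ and $\F$ are closed under extensions and direct summands in $\C$.
\item A family of objects of $\T$ has a coproduct in $\T$ if, and only if, it has one in $\C$, and the two coincide.
\end{enumerate}
\end{lem}

\begin{proof}
(a) If $\D(X,\F)=0$, then $\D(X'',X'')=0$ by \eqref{eq:adj}, and so $X\cong X'\in\T$. The other equality is dual.

(b) A coproduct in $\T$ is a coproduct in $\C$ by the first isomorphism in \eqref{eq:adj}. A coproduct in $\C$ of objects of $\T$ has no non-zero morphism to an object of $\F$, so it lies in $\T$ by (a).
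\end{proof}

Up to a shift of the second class, the $s$-torsion pairs in $\D$ are the $t$-structures \cite[Lem.~3.3]{AET}. We always write them as $\tb_i=(\T_i,\F_i)$, and we set $\Sigma^n\tb_i:=(\Sigma^n\T_i,\Sigma^n\F_i)\in\stors\D$. By Lemma \ref{lem:tors}(a), we have $\Sigma\T_i\subseteq\T_i$ and $\Sigma^{-1}\F_i\subseteq\F_i$. The relation $\tb_1\leq\tb_2$ means $\T_1\subseteq\T_2$, or equivalently $\F_2\subseteq\F_1$. When it holds, the \textbf{heart} of the interval $[\tb_1,\tb_2]$ is $\Hc_{[\tb_1,\tb_2]}:=\F_1\cap\T_2$, which is closed under extensions. The next fact is contained in \cite[Thm.~3.9]{AET}.

\begin{lem}\label{lem:cut}
If $\tb_1\leq\tb_2\leq\tb_3$ in $\stors\D$, then $(\Hc_{[\tb_1,\tb_2]},\Hc_{[\tb_2,\tb_3]})$ is an $s$-torsion pair in $\Hc_{[\tb_1,\tb_3]}$.
\end{lem}

\begin{proof}
The vanishing conditions are inherited from $\tb_2$. Let $X'\to X\to X''$ be a torsion triangle of $X\in\Hc_{[\tb_1,\tb_3]}$ for $\tb_2$. Then $X'\in\Sigma^{-1}\F_2\star\F_1\subseteq\F_1$ and $X''\in\T_3\star\Sigma\T_2\subseteq\T_3$.
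\end{proof}

\subsection{Generation and tilting conditions}

We recall the notions of \cite[Sect.~5]{AMP}. For $V\in\C$, the symbol $V^{(I)}$ stands for a coproduct in $\C$ of copies of $V$, whenever it exists. We consider the following subclasses of $\C$.
\begin{itemize}
\item $\Gen_\C(V)$ consists of $0$ and the objects $X$ having a conflation $K\to V^{(I)}\xrightarrow{f}X$ with $f\neq0$.
\item $\Pres_\C(V)$ is defined in the same way, with the extra condition $K\in\Gen_\C(V)$.
\item $\SubGen_\C(V)$ consists of the objects $X$ having a conflation $X\to S\to Q$ with $S\in\Gen_\C(V)$. It contains $\Gen_\C(V)$.
\item $V_\C^{\perp_i}:=\{X\in\C:\D(V,\Sigma^iX)=0\}$, for $i=0,1$.
\end{itemize}
We call $V$ a \textbf{projective generator} of $\C$ if $\Gen_\C(V)=\C=V_\C^{\perp_1}$. A class $\X\subseteq\C$ is \textbf{cogenerating} if every $X\in\C$ has a conflation $X\to S\to Q$ with $S\in\X$. It is \textbf{closed under quotients} in $\C$ if, in any such conflation, $S\in\X$ implies $Q\in\X$.

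\begin{defn}\cite[Defs.~5.3 and 5.16]{AMP}
Consider these conditions on $V\in\C$.
\begin{itemize}
\item[(T1)] $(\Gen_\C(V),V_\C^{\perp_0})\in\stors\C$.
\item[(T2)] $\Gen_\C(V)=\Pres_\C(V)\subseteq V_\C^{\perp_1}$.
\item[(T3)] $\Gen_\C(V)$ is cogenerating, that is, $\SubGen_\C(V)=\C$.
\item[(QT)] $\Gen_\C(V)=\Pres_\C(V)=\SubGen_\C(V)\cap V_\C^{\perp_1}$.
\end{itemize}
The object $V$ is \textbf{extended tilting} in $\C$ if it satisfies (T1), (T2) and (T3). It is \textbf{quasi-tilting} in $\C$ if it satisfies (T1) and (QT). Note that (QT) implies (T2).
\end{defn}

\section{Extended tilting objects}

\subsection{Projective generators of torsion classes}

The following lemma is modelled on the classical description of quasi-tilting modules \cite[Prop.~2.1]{CDT}. The componentwise lifting in its proof is the device used in \cite{PSV} to control $\mathrm{Ext}^1$ on coproducts.

\begin{lem}\label{lem:proj}
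For a subcategory $\C\subseteq\D$ closed under extensions and $V\in\C$, the following statements hold.
\begin{enumerate}
\item If $V$ satisfies (T1) and (T2) in $\C$, then it is a projective generator of $\Gen_\C(V)$.
\item Let $(\T,\F)\in\stors\C$, with $\T$ closed under quotients in $\C$. If $V$ is a projective generator of $\T$, then $V$ is quasi-tilting in $\C$ and $(\Gen_\C(V),V_\C^{\perp_0})=(\T,\F)$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The class $\Gen_\C(V)$ contains $V$ and, by Lemma \ref{lem:tors}(b), also the existing coproducts $V^{(I)}$. Hence the assertion is a restatement of (T2).

(b) By Lemma \ref{lem:tors}(b) and closure under quotients, we have
\[
\T=\Gen_\T(V)\subseteq\Pres_\C(V)\subseteq\Gen_\C(V)\subseteq\T .
\]
In particular, $V$ has a non-zero morphism to each non-zero object of $\T$. Thus, by \eqref{eq:adj}, an object $X\in\C$ satisfies $\D(V,X)=0$ exactly when $X'=0$. That is, $V_\C^{\perp_0}=\F$.

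Clearly $\T\subseteq\SubGen_\C(V)\cap V_\C^{\perp_1}$. For the converse, let $X\in V_\C^{\perp_1}$ have a conflation as on the left below, with $S\in\T$. Then $Q\in\T$, so there is a conflation as on the right, with $K\in\T$ (take $I=\emptyset$ if $Q=0$):
\[
X\to S\xrightarrow{v}Q\xrightarrow{\delta}\Sigma X,
\qquad\qquad
K\to V^{(I)}\xrightarrow{p}Q\to\Sigma K .
\]
As $\D(V,\Sigma X)=0$, each component of $p$ lifts along $v$. Since $S$ and $Q$ lie in $\C$, the morphism $p$ itself lifts along $v$, and so $\delta\circ p=0$. Now let $g:X\to F$ be a morphism with $F\in\F$. Then $\Sigma g\circ\delta$ factors through $\Sigma K$, and it vanishes because $\D(K,F)=0$. Hence $g$ factors through $S\in\T$, and so $g=0$. Therefore $X\in\T$ by Lemma \ref{lem:tors}(a).
\end{proof}

\subsection{The case of restricted hearts}

The next result is \cite[Thm.~5.19]{AMP}. It is not needed for the main theorem.

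\begin{thm}\label{thm:restricted}
Let $\tb_1\leq\tb_2\leq\Sigma^{-1}\tb_1$ in $\stors\D$, and set $\A:=\Hc_{[\tb_1,\Sigma^{-1}\tb_1]}$, $\B:=\Hc_{[\tb_2,\Sigma^{-1}\tb_1]}$ and $\C:=\Hc_{[\tb_1,\tb_2]}$. For $V\in\C$ with $\SubGen_\A(V)\subseteq\C$, the following are equivalent.
\begin{enumerate}
\item $V$ is extended tilting in $\C$.
\item $V$ is quasi-tilting in $\A$ and $\SubGen_\A(V)=\C$.
\end{enumerate}
When they hold, $V_\A^{\perp_0}=V_\C^{\perp_0}\star\B$.
\end{thm}

\begin{proof}
We have $\D(\Sigma\A,\A)\subseteq\D(\T_1,\F_1)=0$. Hence, by Lemma \ref{lem:tors}(a), the first class of an $s$-torsion pair in $\A$, or in $\C$, is closed under quotients there. This applies to $(\C,\B)$, which is an $s$-torsion pair in $\A$ by Lemma \ref{lem:cut}.

(a)$\Rightarrow$(b) Put $(\T,\F):=(\Gen_\C(V),V_\C^{\perp_0})$. Since $\star$ is associative \cite[Lem.~1.3.10]{BBD}, we have $\A=\T\star(\F\star\B)$. Moreover $\D(\T,\F\star\B)=0$, and so $(\T,\F\star\B)\in\stors\A$. Apply Lemma \ref{lem:proj}(a) in $\C$ and then Lemma \ref{lem:proj}(b) in $\A$. It follows that $V$ is quasi-tilting in $\A$, with $\Gen_\A(V)=\T$ and $V_\A^{\perp_0}=\F\star\B$. Finally, (T3) gives $\C\subseteq\SubGen_\A(V)$.

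(b)$\Rightarrow$(a) Put $(\T,\F):=(\Gen_\A(V),V_\A^{\perp_0})$. As $\C$ contains $\T$ and is closed under quotients in $\A$, we have $(\T,\F\cap\C)\in\stors\C$. Apply Lemma \ref{lem:proj}(a) in $\A$ and then Lemma \ref{lem:proj}(b) in $\C$. It follows that $V$ satisfies (T1) and (T2) in $\C$, with $\Gen_\C(V)=\T$. Each $X\in\C$ has a conflation $X\to S\to Q$ in $\A$ with $S\in\T$, and then $Q\in\C$. This is (T3).
\end{proof}

\subsection{The case of extended hearts}

Two observations in the proof below are taken from the proof of \cite[Prop.~5.20]{AMP}: the use of the inclusion $V\to V\oplus X$, and the vanishing of an object of $\Gen_\C(V)$ whose shift stays in $\C$. There, the second one is applied to a truncation of $V$ at an intermediate $t$-structure. We truncate an arbitrary object of $\Gen_\C(V)$ at $\Sigma^{-1}\tb_1$ instead, and this requires no hypothesis on the interval.

\begin{prop}\label{prop:bounds}
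Let $\tb_1\leq\tb_3$ in $\stors\D$ and $\C:=\Hc_{[\tb_1,\tb_3]}$. If $V\neq0$ satisfies (T1) and (T2) in $\C$, then the following statements hold.
\begin{enumerate}
\item $\F_1\cap\Sigma\T_3\subseteq\Gen_\C(V)$.
\item $\Gen_\C(V)\subseteq\F_1\cap\Sigma^{-1}\T_1$.
\item $\tb_3\leq\Sigma^{-2}\tb_1$.
\end{enumerate}
\end{prop}

\begin{proof}
Put $(\T,\F):=(\Gen_\C(V),V_\C^{\perp_0})$.

(a) Let $X\in\F_1\cap\Sigma\T_3$. Both $X$ and $\Sigma^{-1}X$ lie in $\C$, so $\Sigma^{-1}X\xrightarrow{0}V\to V\oplus X$ is a conflation. Its second morphism is the inclusion, which is non-zero. Hence $V\oplus X\in\T$, and so $X\in\T$.

(b) Let $X\in\T$, and take a triangle $Y\to X\to Z$ with $Y\in\Sigma^{-1}\T_1$ and $Z\in\Sigma^{-1}\F_1$. Since $Z\in X\star\Sigma Y\subseteq\T_3$, we have $Z\in\C$. Its torsion triangle $Z'\to Z\to Z''$ for $(\T,\F)$ shows that $Z'\in\Sigma^{-1}Z''\star Z\subseteq\Sigma^{-1}\F_1$, and thus $\Sigma Z'\in\C$. Now (T2) says that $\Sigma Z'\in V_\C^{\perp_0}=\F$. So $Z'$ lies in both $\T$ and $\Sigma^{-1}\F$, whence $Z'=0$ and $Z\in\F$. Therefore $X\to Z$ is zero, and $X$ is a direct summand of $Y\in\Sigma^{-1}\T_1$.

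(c) Let $X'\to X\to X''$ be a torsion triangle of $X\in\Sigma\T_3$ for $\tb_1$. Then $X''\in X\star\Sigma X'\subseteq\Sigma\T_3$, and so $X''\in\Sigma^{-1}\T_1$ by (a) and (b). As $X'\in\T_1\subseteq\Sigma^{-1}\T_1$, we get $X\in\Sigma^{-1}\T_1$.
\end{proof}

\begin{thm}\label{thm:main}
Let $\tb_1\leq\tb_2\leq\tb_3$ in $\stors\D$ satisfy $\tb_1\leq\Sigma\tb_2$ and $\tb_3=\Sigma^{-1}\tb_2$. Set $\C:=\Hc_{[\tb_1,\tb_3]}$ and $\Hc:=\Hc_{[\tb_1,\tb_2]}$. Let $V\in\C$, excluding only the case
\begin{equation}\label{eq:exc}
V=0,\qquad\C\neq0\qquad\text{and}\qquad\Sigma\C\subseteq\C .
\end{equation}
Then the following are equivalent.
\begin{enumerate}
\item $V$ is extended tilting in $\C$.
\item $V$ is extended tilting in $\C$ and $\Gen_\C(V)=V_\C^{\perp_1}$.
\item $\Hc$ is cogenerating in $\C$ and $V$ is a projective generator of $\Hc$.
\end{enumerate}
When they hold, $\tb_1=\Sigma\tb_2$.
\end{thm}

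\begin{proof}
(c)$\Rightarrow$(b) By Lemma \ref{lem:cut}, $\Hc$ is the first class of an $s$-torsion pair in $\C$. It is closed under quotients, because $\Hc\star\Sigma\C\subseteq\T_2$. Hence, by Lemma \ref{lem:proj}(b), $V$ is quasi-tilting in $\C$ with $\Gen_\C(V)=\Hc$. As $\Hc$ is cogenerating, (T3) holds, and then (QT) gives $\Gen_\C(V)=V_\C^{\perp_1}$.

(b)$\Rightarrow$(a) This is trivial.

(a)$\Rightarrow$(c) Suppose that $V\neq0$. Since $\Sigma^{-1}\T_1\subseteq\T_2=\Sigma\T_3$, Proposition \ref{prop:bounds} yields
\[
\Hc=\F_1\cap\Sigma\T_3\subseteq\Gen_\C(V)\subseteq\F_1\cap\Sigma^{-1}\T_1\subseteq\Hc .
\]
Thus $\Gen_\C(V)=\Hc$, and (c) follows from (T3) and Lemma \ref{lem:proj}(a). Moreover, Proposition \ref{prop:bounds}(c) reads $\Sigma\tb_2\leq\tb_1$, so $\tb_1=\Sigma\tb_2$.

Suppose now that $V=0$. Then $\Gen_\C(V)=0$, and (T3) means that $\Sigma\C\subseteq\C$. Since \eqref{eq:exc} is excluded, $\C=0$ and (c) is trivial. Also, the torsion triangle for $\tb_1$ of an object of $\T_3$ has its third term in $\C=0$. Hence $\tb_3\leq\tb_1\leq\Sigma\tb_2\leq\tb_3$, and again $\tb_1=\Sigma\tb_2$.
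\end{proof}

\begin{rem}\label{rem:zero}
The case \eqref{eq:exc} is not excluded in \cite[Thm.~5.21]{AMP}, but the conclusion always fails there. Indeed, in that case $\Gen_\C(V)=0$ and $V_\C^{\perp_0}=V_\C^{\perp_1}=\C\neq0$. So (a) holds, as noted in \cite[Ex.~5.5(c)]{AMP}, while (b) does not. Neither does (c), since our proof of (c)$\Rightarrow$(b) applies to every $V$.

On the other hand, \eqref{eq:exc} never occurs in an extended heart, that is, when $\tb_1=\Sigma\tb_2$. For then $\Sigma\C\subseteq\C$ implies $\Sigma^2\C\subseteq\F_1\cap\Sigma^2\T_3=\F_1\cap\T_1=0$. Thus Theorem \ref{thm:main} holds for extended hearts without exception.
\end{rem}

\begin{example}\label{ex:zero}
Let $\D\neq0$, $\tb_1:=(0,\D)$ and $\tb_2=\tb_3:=(\D,0)$. These pairs satisfy the hypotheses of Theorem \ref{thm:main}, and $\C=\Hc=\D$. The object $V=0$ is extended tilting in $\C$, yet it does not generate $\Hc$, and $\tb_1\neq\Sigma\tb_2$. So the case \eqref{eq:exc} does occur.
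\end{example}

\end{document}
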